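\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hz}{\mathring H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Global solutions for 2D surface growth]{Global existence and weak--strong uniqueness for a two--dimensional surface growth equation with space--time white noise}
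\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two--dimensional surface growth equation with space--time white noise was known to be solvable up to a random time. We construct weak solutions for all times. They agree with the local solution as long as it exists, and they are regular outside a closed set of times of measure zero. The same holds when the noise is rougher than white by less than half a derivative. The proof is based on a non--linear correction of the entropy $\int e^h$.
\end{abstract}
\maketitle

\section{Introduction}

We look for solutions, defined for all positive times, of
\begin{equation}\label{e:main}
  \partial_t h+\Delta^2h+\Delta|\nabla h|^2=\eta
\end{equation}
on the two--dimensional torus, where $\eta$ is space--time white noise or a somewhat rougher Gaussian noise. The equation models the growth of amorphous films \cite{Rai}. A survey is given in \cite{BR2}.

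In one dimension, global weak solutions, Markov selections and their ergodicity are known \cite{BFR}. In two dimensions the solution is not differentiable. Bl\"omker and Romito \cite{BR} gave a meaning to the non--linearity in the spirit of \cite{DD}, and solved the equation from data in $H^1$ up to a positive stopping time. They named two obstacles to going further: the construction of global weak solutions, and weak--strong uniqueness. The general theories of singular stochastic PDEs \cite{Hai,GIP,BCCH} reach rougher noise, but they too are local in time. Global weak solutions in two dimensions were constructed by Winkler \cite{Win} for a bounded deterministic force, by means of the functional $\int e^h$; see \cite{SW} for dimension one. To our knowledge there is no global existence result in two dimensions with white noise.

Here we construct global weak solutions that obey a weak--strong uniqueness principle, for every noise treated in \cite{BR}. There are three difficulties.
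\begin{itemize}
\item The dissipation of $\int e^h$ is $\int e^h(\Delta h+|\nabla h|^2)^2$. It is not expected to be finite, even after the explicit stochastic terms are subtracted, because the remainder $v$ solves an equation with a distributional drift.
\item The usual remedy is to subtract a paraproduct from $v$ \cite{GIP}. This is how Hairer and Rosati \cite{HR} obtain an energy estimate for the 2D Navier--Stokes equations with white noise. Here the correction goes into an exponent, and the available bounds on $v$ do not make a paraproduct bounded.
\item The dissipation degenerates where $v$ is very negative, and the product of the drift with $\nabla v$ must be defined there as well.
\end{itemize}

The main idea is to replace the low frequency gradient in the paraproduct by $\nabla\log(\rho_r*e^v)$, where $\rho_r$ is a kernel of width $r$ with exponential tails. This field is bounded by $C/r$ for every $v$, so the correction is uniformly small. It depends on $v$ through $e^v$, so all errors carry the same weight as the dissipation. The resulting inequality is linear in the corrected entropy. Applied to the difference of two solutions, it also gives weak--strong uniqueness. The region where $v$ is very negative is controlled by the $H^{-1}$ balance and an interpolation between $L^1$ and $L^2$ bounds on dyadic blocks.

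For smooth coefficients we follow Winkler in combining the exponential entropy with an implicit time discretization, and we claim no novelty for that part. The preliminary subtraction of the solution of a linear equation is as in \cite{HR}. The passage from weak--strong uniqueness to regularity at almost all times is Leray's argument \cite{Ler}; see \cite{Agr} for recent stochastic versions.

\subsection{Notations}

Integrals over $\T=(\R/2\pi\mathbf Z)^2$ are taken with respect to normalized Lebesgue measure. A ring, as in $\Hz^1$, indicates zero mean, and $\|f\|_{-1}=\|(-\Delta)^{-1/2}f\|_{L^2}$. We write $S(t)=e^{-t\Delta^2}$ and $\B(f_1,f_2)=\Delta(\nabla f_1\cdot\nabla f_2)$.

Let $(P_j)_{j\geq0}$ be the Littlewood--Paley blocks, $B^s_{p,q}$ the Besov spaces and $\C^s=B^s_{\infty,\infty}$. We use Bernstein's inequalities, the bound $\|S(t)P_jf\|_{L^p}\leq Ce^{-ct2^{4j}}\|P_jf\|_{L^p}$ for $j\geq1$, and two consequences of Bony's decomposition \cite[Chapter 2]{BCD}:
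\begin{align}
  \|f_1f_2\|_{B^{\alpha-1}_{p,\infty}}&\leq C\|f_1\|_{\C^{\alpha-1}}\|f_2\|_{B^s_{p,\infty}},&& s>1-\alpha>0,\label{e:prod}\\
  \|f^2\|_{B^s_{1,1}}&\leq C\|f\|_{L^4}\|f\|_{B^s_{4/3,1}},&& s>0.\label{e:square}
\end{align}
For $v\in H^2$ and $u=e^v$ we set
\[
  w(v)=\Delta v+|\nabla v|^2=\frac{\Delta u}{u},\qquad
  \D(v)=\int u\bigl(|D^2v|^2+|\nabla v|^4\bigr),\qquad
  \|f\|_{p,u}^p=\int u|f|^p.
\]
The constants $c,C$ may vary between occurrences.

\section{Main results}

\subsection{Existence of global solutions}

Let $W$ be a cylindrical Wiener process on $\mathring L^2$ and $\eta=\Phi\dot W$. As in \cite{BR}, $\Phi$ is a real Fourier multiplier with symbol $\phi_k$, and
\[
  |\phi_k|^2\leq C|k|^\beta\qquad\text{for some }\beta\in(0,1).
\]
White noise is the case $\phi_k=1$. Throughout the paper we fix
\begin{equation}\label{e:exponents}
  \tfrac12<\alpha<1-\tfrac\beta2,\qquad 1-\alpha<\sigma<\tfrac12.
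\end{equation}
Let $z(t)=\int_0^tS(t-s)\Phi\,dW_s$ and $\zeta(t)=-\int_0^tS(t-s)\Bt(z,z)\,ds$. The distributions $\Bt(z,z)$ and $\Bt(\zeta,z)$ are limits of spectral truncations, recalled in Section \ref{s:stoch}. For $h=z+\zeta+\varphi$ the non--linearity is defined, as in \cite{BR}, by
\begin{equation}\label{e:nonlin}
  \Delta|\nabla h|^2=\Bt(z,z)+2\Bt(\zeta,z)+2\B(z,\varphi)+\B(\zeta+\varphi,\zeta+\varphi).
\end{equation}
We call $h$ a \emph{weak solution} if
\begin{equation}\label{e:class}
  \varphi\in C([0,\infty);H^{-4})\cap L^2_\loc([0,\infty);\Hz^1)\cap L^{4/3}_\loc([0,\infty);B^{1+\sigma}_{4/3,\infty})
\end{equation}
and \eqref{e:main} holds in the sense of distributions. By \eqref{e:prod}, all terms of \eqref{e:nonlin} are then well defined. We call $h$ a \emph{strong solution} on $I=[s,t]$ if it solves the mild form of the equation, $\varphi(s)\in\Hz^1$, and $\varphi$ belongs to
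\[
  \X_I=L^4(I;W^{1,\infty})\cap L^{4/(1+\sigma)}(I;\C^{1+\sigma}).
\]
Strong solutions exist locally and are unique, and the local solution of \cite{BR} is one of them (Lemma \ref{l:local} and Remark \ref{r:same}).

\begin{theorem}\label{t:main}
Let $h_0\in L^1\cap\Hz^{-1}$ with $\int e^{h_0}<\infty$, for instance $h_0\in\Hz^1$. There is a filtered probability space with a cylindrical Wiener process $W$ and an adapted process $h$ such that, almost surely, the following hold.
\begin{enumerate}
\item $h$ is a weak solution of \eqref{e:main} on $[0,\infty)$ with $h(0)=h_0$, and $\|h(t)\|_{-1}+\int e^{h(t)}$ is essentially bounded on bounded time intervals.
\item For almost every $s$, and for $s=0$ if $h_0\in\Hz^1$, $h$ coincides with the strong solution started from $h(s)$ at time $s$, on the whole life--span of the latter.
\item There is a closed set $\Sigma\subset[0,\infty)$ of Lebesgue measure zero outside which $h-z-\zeta$ is continuous with values in $\C^{1+\sigma}$.
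\end{enumerate}
\end{theorem}

In particular, the local solutions of \cite[Theorems 2.1, 2.9 and 2.10]{BR} extend to global weak solutions.

\subsection{Compactness and weak--strong uniqueness}

The argument is pathwise. Probability is needed only to construct the stochastic terms and to make $h$ adapted. In Section \ref{s:stoch} we reduce \eqref{e:main} to
\begin{equation}\label{e:v}
  \partial_tv+\Delta\mu=0,\qquad \mu=w(v)+2b\cdot\nabla v+g,\qquad v(0)=v_0,
\end{equation}
where $b$ is a vector field and $(b,g)\in C([0,\infty);\C^{\alpha-1}\times C^0)$. Weak and strong solutions of \eqref{e:v} are defined as above, with $v$ in place of $\varphi$. We call the data \emph{smooth} if $b,g\in C([0,\infty);C^\infty)$ and $v_0\in\mathring C^\infty$.

\begin{definition}\label{d:entropy}
For smooth data, an \emph{entropy solution} is a distributional solution $v\in C([0,\infty);H^{-4})\cap L^2_\loc\Hz^1$ of \eqref{e:v} with the following properties. There is a set $\mathcal T\ni0$ of times, of full measure, on which $v(t)\in H^2$. With $u=e^v$, for every $T$,
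\begin{equation}\label{e:finite}
  \esssup_{t\leq T}\int u+\int_0^T\D(v)\,dt+\int_0^T\!\!\int|v||\nabla v|^2<\infty.
\end{equation}
For $s<t$ in $\mathcal T$ and $0\leq\phi\in C^1([s,t];C^2)$,
\begin{gather}
  \int u(t)\phi(t)-\int u(s)\phi(s)\leq\int_s^t\!\!\int\bigl(u\,\partial_t\phi-\mu\,\Delta(u\phi)\bigr),\label{e:E}\\
  \tfrac12\|v(t)\|_{-1}^2+\int_0^t\!\!\int(1+v_-)|\nabla v|^2
  \leq\tfrac12\|v_0\|_{-1}^2+\int_0^t\!\!\int\bigl(v_+|\nabla v|^2+b\cdot\nabla(v^2)+gv\bigr).\label{e:H}
\end{gather}
\end{definition}

Entropy solutions exist for all smooth data (Proposition \ref{p:rothe}).

\begin{theorem}\label{t:compact}
Let $v_0\in L^1\cap\Hz^{-1}$ with $\int e^{v_0}<\infty$. Let $(b_n,g_n)$ be smooth and converge to $(b,g)$ in $\C^{\alpha-1}\times C^0$, locally uniformly in time. Let $v_n$ be any entropy solution with data $(b_n,g_n,e^{\delta_n\Delta}v_0)$, where $\delta_n\downarrow0$. Then $(v_n)$ is relatively compact in $L^2_\loc([0,\infty);\Hz^1)$. Every limit point $v$ is a weak solution of \eqref{e:v}, and for every $T$,
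\[
  \esssup_{t\leq T}\Bigl(\|v\|_{-1}+\int e^v\Bigr)+\int_0^T\!\!\int\bigl(|v||\nabla v|^2+e^v|\nabla v|^4\bigr)<\infty.
\]
\end{theorem}

We call \emph{admissible} any weak solution obtained in this way, from any such approximation.

\begin{theorem}\label{t:ws}
Let $v$ be admissible. For almost every $s$, and for $s=0$ if $v_0\in\Hz^1$, every strong solution $\bar v$ on an interval $[s,T]$ with $\bar v(s)=v(s)$ equals $v$ on $[s,T]$. Moreover, $v$ is continuous with values in $\C^{1+\sigma}$ outside a closed null set of times.
\end{theorem}

\begin{remark}
We do not prove that singular times are absent, nor that solutions are unique after the first one. To our knowledge these questions are open even in one dimension without noise. We also leave open the Markov property, the long time behaviour, and the remaining subcritical range $1\leq\beta<2$. The condition $\alpha>\frac12$, that is $\beta<1$, is essential to our arguments in Sections \ref{s:entropy} and \ref{s:compact}.
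\end{remark}

\section{The stochastic terms}\label{s:stoch}

Let $z^N$ be the projection of $z$ on the modes $|k|\leq N$, and let $\zeta^N(t)=-\int_0^tS(t-s)\B(z^N,z^N)\,ds$. The limits below were constructed in \cite{BR} in $L^2$--based spaces. We need them in H\"older spaces.

\begin{lemma}\label{l:trees}
For all $T,p<\infty$, the following limits hold in $L^p(\Omega)$:
\begin{align*}
  z^N&\to z\ \text{ in }C([0,T];\C^\alpha),&\B(z^N,z^N)&\to\Bt(z,z)\ \text{ in }L^p(0,T;\C^{2\alpha-4}),\\
  \zeta^N&\to\zeta\ \text{ in }C([0,T];\C^{2\alpha}),&\B(\zeta^N,z^N)&\to\Bt(\zeta,z)\ \text{ in }L^p(0,T;\C^{\alpha-3}).
\end{align*}
\end{lemma}

\begin{proof}
The statement on $z^N$ follows from Kolmogorov's criterion. Let $G_k(t)$ be the Fourier coefficients of $\nabla z$. They are centred Gaussian, $\mathbb E|G_k|^2\leq C|k|^{\beta-2}$, and $\mathbb E[G_k(t)\otimes G_l(s)]=0$ unless $k+l=0$. We use the elementary bound \cite[Lemma A.4]{BR}
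\[
  \sum_{m+n=k,\ m,n\neq0}|m|^{-a}|n|^{-a'}\leq C|k|^{-\min\{a,a',a+a'-2\}},
\]
valid for $a,a'>0$ different from $2$ with $a+a'>2$. Fix $k\neq0$. The $k$-th coefficient of $|\nabla z^N|^2$ has second moment at most
\[
  C\sum_{m+n=k}|m|^{\beta-2}|n|^{\beta-2}\leq C|k|^{2\beta-2}.
\]
The $k$-th coefficient of $\nabla z^N\cdot\nabla\zeta^N$ is a sum, over $l+m+n=k$ with $m+n\neq0$, of products $G_l(t)G_m(s)G_n(s)$ integrated in $s$ against a kernel of $L^1$ norm at most $C|m+n|^{-1}$. Its components in the third and first Wiener chaos have second moments bounded respectively by
\[
  C\sum_{l+i=k}|l|^{\beta-2}|i|^{2\beta-4}
  \qquad\text{and}\qquad
  C|k|^{\beta-2}\Bigl(\sum_{m\neq0,-k}|m|^{\beta-2}|m+k|^{-1}\Bigr)^2.
\]
Since $\beta<1$, both are at most $C|k|^{\beta-2}$. All bounds are uniform in $t$ and $N$, and by dominated convergence the coefficients converge in $L^2(\Omega)$.

The fields are stationary in space. Hence, at each point, the $j$-th blocks of $\B(z^N,z^N)$ and $\B(\zeta^N,z^N)$ have $L^2(\Omega)$ norms at most $C2^{(2+\beta)j}$ and $C2^{(2+\beta/2)j}$. Hyper--contractivity and Besov embedding give the two limits on the right. There is room in the choice of $\alpha$ and $p$ is arbitrary, so the smoothing of $S$ gives the limit of $\zeta^N$.
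\end{proof}

From now on $N$ runs along a deterministic subsequence for which the convergence is almost sure. Let $y$ solve the linear problem
\[
  \partial_ty+\Delta^2y+2\B(z,y)+2\Bt(\zeta,z)=0,\qquad y(0)=0,
\]
and define $y^N$ likewise. The operator $S(t)$ maps $\C^{\alpha-3}$ to $\C^{1+\sigma}$ with norm $O(t^{-1+(\alpha-\sigma)/4})$. By \eqref{e:prod}, this is a linear Volterra equation in $\C^{1+\sigma}$ with an integrable kernel. Thus $y$ is global and $y^N\to y$ in $C([0,T];\C^{1+\sigma})$ almost surely.

By \eqref{e:nonlin}, $h=z+\zeta+y+v$ solves \eqref{e:main} exactly when $v$ solves \eqref{e:v} with $v_0=h_0$ and
\begin{equation}\label{e:coeff}
  b=\nabla(z+\zeta+y),\qquad g=|\nabla(\zeta+y)|^2.
\end{equation}
The corresponding truncated coefficients $(b^N,g^N)$ are smooth and adapted. Since $2\alpha>1$, they converge almost surely to $(b,g)$ in the sense of Theorem \ref{t:compact}.

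\section{Smooth coefficients}

We shall use several times that, for measurable $E\subset[0,T]\times\T$ and $\lambda\geq1$,
\begin{equation}\label{e:equi}
  \begin{aligned}
  \iint_E|\nabla v|^2&\leq\frac1\lambda\iint|v||\nabla v|^2+\Bigl(e^\lambda|E|\iint e^v|\nabla v|^4\Bigr)^{1/2},\\
  \iint_Ev_+|\nabla v|^2&\leq C\Bigl(|E|\iint e^v|\nabla v|^4\Bigr)^{1/2}.
  \end{aligned}
\end{equation}
For the first bound, separate the set $\{v<-\lambda\}$ from its complement. For the second, use $v_+\leq Ce^{v/2}$. Note also that $\|v\|_{L^1}\leq2\int e^v$ when $v$ has zero mean.

\begin{proposition}\label{p:rothe}
Let the data be smooth and $\tau>0$. There are $v^k\in\mathring C^\infty$ with $v^0=v_0$ and
\begin{equation}\label{e:rothe}
  v^k-v^{k-1}=-\tau\Delta\mu^k,\qquad \mu^k=w(v^k)+2b^k\cdot\nabla v^k+g^k,
\end{equation}
where $(b^k,g^k)=(b,g)((k-1)\tau)$, and $v^k$ is a Borel function of $(v^{k-1},b^k,g^k)$. Let $v^\tau=v^k$ on $((k-1)\tau,k\tau]$. Along any sequence $\tau\to0$, the functions $v^\tau$ are relatively compact in $L^2_\loc\Hz^1$, and their limit points are entropy solutions.
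\end{proposition}

\begin{proof}
\emph{Step 1: Solving the scheme.}
Given $f\in\mathring L^2$, let $V=\tau^{-1}(-\Delta)^{-1}(f-v^{k-1})\in\C^{1/2}$. Let $e^v$ be the positive eigenfunction of $\Delta+2b^k\cdot\nabla+g^k-V$, normalized by $\int v=0$. Its eigenvalue $\lambda$ is simple, and $|\lambda|\leq\|g^k-V\|_{L^\infty}$ by the maximum principle. The eigenvalue equation reads
\[
  w(v)+2b^k\cdot\nabla v+g^k=V+\lambda.
\]
Integrating it gives $\|\nabla v\|_{L^2}^2\leq C(1+\|f\|_{L^2})$. So the continuous map $f\mapsto v$ sends a large ball of $\mathring L^2$ into a compact subset of itself. By Schauder's theorem it has a fixed point, which solves \eqref{e:rothe} and is smooth by elliptic regularity. The set of solutions is compact and has closed graph as a function of the data. It therefore admits a Borel selection.

\emph{Step 2: Bounds.}
Let $u^k=e^{v^k}$. By convexity, for $\phi\geq0$,
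\begin{equation}\label{e:discrete}
  \int(u^k-u^{k-1})\phi\leq-\tau\int\mu^k\Delta(u^k\phi),\qquad
  \tfrac12\|v^k\|_{-1}^2-\tfrac12\|v^{k-1}\|_{-1}^2\leq\tau\int v^k\mu^k.
\end{equation}
Take $\phi=1$. By Lemma \ref{l:coercive} and the H\"older and Young inequalities, the first right--hand side is at most $-c\tau\D(v^k)+C\tau\int u^k$. For small $\tau$, Gronwall's lemma bounds $\sup_t\int u^\tau$ and $\int_0^T\D(v^\tau)$. Next,
\[
  \int v\mu=-\int(1+v_-)|\nabla v|^2+\int v_+|\nabla v|^2+\int\bigl(b\cdot\nabla(v^2)+gv\bigr),
\]
and the last integral is at most $\frac12\int|v||\nabla v|^2+C\|v\|_{L^1}$. With \eqref{e:equi}, the second inequality in \eqref{e:discrete} then bounds $\sup_t\|v^\tau\|_{-1}$ and $\iint(1+|v^\tau|)|\nabla v^\tau|^2$.

\emph{Step 3: The limit.}
By \eqref{e:rothe}, $v^\tau$ has uniformly bounded variation in $H^{-4}$. It is also bounded in $L^2H^1$, so by \cite{Sim} a subsequence converges to some $v$ in $L^1L^2$ and almost everywhere. The functions $\sqrt{u^\tau}$ are bounded in $L^\infty L^2\cap L^2H^2$, hence in $L^4L^4$. They therefore converge to $\sqrt u$ in $L^2L^2$ and, by interpolation, in $L^2H^1$. Thus $\nabla v^\tau=2\nabla\sqrt{u^\tau}/\sqrt{u^\tau}$ converges in measure. By \eqref{e:equi}, it converges in $L^2L^2$, and $v^\tau_+|\nabla v^\tau|^2$ converges in $L^1L^1$. This gives \eqref{e:v} and, by Fatou's lemma, \eqref{e:H}.

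For almost every $t$ we have $v\in\Hz^1$, $\sqrt u\in H^2$ and $\int u|\nabla v|^4<\infty$. Then
\[
  \int|\nabla v|^3\leq\Bigl(\int u|\nabla v|^4\Bigr)^{3/4}\Bigl(\int e^{-3v}\Bigr)^{1/4}<\infty
\]
by Trudinger's inequality. So $v$ is bounded and belongs to $H^2$, and \eqref{e:finite} follows by lower semicontinuity.

It remains to prove \eqref{e:E}. Set $\omega=\sqrt u\,w(v)=2\Delta\sqrt u+\frac12\sqrt u|\nabla v|^2$. Then
\begin{equation}\label{e:factor}
  \mu\,\Delta(u\phi)=\bigl(\omega+4b\cdot\nabla\sqrt u+g\sqrt u\bigr)\bigl(\phi\omega+4\nabla\sqrt u\cdot\nabla\phi+\sqrt u\,\Delta\phi\bigr).
\end{equation}
We have $\omega^\tau\rightharpoonup\omega$ in $L^2L^2$, while the other terms in the brackets converge strongly. The term $\iint\phi\omega^2$ is weakly lower semicontinuous. Summing \eqref{e:discrete} and passing to the limit gives \eqref{e:E}, whenever $u^\tau$ converges in $L^1$ at the times $s$ and $t$. Along a subsequence this holds at time $0$ and at almost every time.
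\end{proof}

\section{The corrected entropy}\label{s:entropy}

The constant in the next estimate depends on $b$ only through its norm in $\C^{\alpha-1}$. The additional drift $a$ will be used for weak--strong uniqueness.

\begin{proposition}\label{p:entropy}
Let $b$ be smooth with $\|b(t)\|_{\C^{\alpha-1}}\leq K$ on $[0,T]$. There is a functional $\E(t,u)$, depending only on $b,K,T$ and continuous on $[0,T]\times\{u\in L^1:u>0\}$, such that
\[
  \E(t,1)=0,\qquad \E(0,u)=\int u-1,\qquad \int u\leq2(1+\E(t,u)),
\]
and the following holds. Let $v$ have zero mean, and suppose that it satisfies the first two bounds in \eqref{e:finite} and inequality \eqref{e:E} on $[s,T]$, where $s\in\mathcal T$,
\[
  \mu=w(v)+2(b+a)\cdot\nabla v+g,
\]
and $a,g$ are bounded. Then $\E(t)=\E(t,e^{v(t)})$ is non--negative and
\begin{multline}\label{e:gronwall}
  \esssup_{[s,T]}\E+\int_s^T\!\!\int e^v|\nabla v|^4\\
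  \leq C_K\Bigl(\E(s)+\int_s^T\|g\|_{L^\infty}^2\Bigr)\exp\Bigl(C_K\int_s^T\bigl(1+\|a\|_{L^\infty}^4+\|g\|_{L^\infty}^2\bigr)\Bigr).
\end{multline}
\end{proposition}

The proof occupies the rest of the section. Constants $c,C$ depend only on $\alpha$, while $C_K$ may also depend on $K$.

\subsection{The correction}

Set $\eps_j=K2^{-\alpha j}$. For $j\geq1$, let $q_j$ be the vector field solving
\[
  \partial_tq_j+\Delta^2q_j=-2P_jb,\qquad q_j(0)=0.
\]
Then
\begin{equation}\label{e:q}
  |\nabla^kq_j|\leq C_k\eps_j2^{(k-3)j},\qquad |P_jb|+|\partial_tq_j|\leq C\eps_j2^j.
\end{equation}
Let $\delta>0$ be a small constant depending only on $\alpha$. Choose $J=J(K)\geq1$ with $\sum_{j>J}\eps_j\leq\delta$. Since $b$ is smooth, we can choose $L>J$ with $|\sum_{j>L}P_jb|\leq1$. Sums without a range run over $J<j\leq L$. Because $\frac12<\alpha<1$,
\begin{equation}\label{e:sums}
  \sum_{i>j}\eps_i\leq C\eps_j,\qquad\sum_{i\leq j}\eps_i2^i\leq C\eps_j2^j,\qquad\sum\eps_j^22^j\leq C_K.
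\end{equation}

Let $\rho^j$ be the kernel of Lemma \ref{l:average} with $r=2^{-j}$. Given a positive $u=e^v\in L^1$, we remove the rough scales one at a time, starting with the finest. Set $v^L=v$ and, for $j=L,\dots,J+1$,
\[
  u^j=e^{v^j},\qquad \Theta_j=\nabla\log(\rho^j*u^j),\qquad \xi_j=\Delta(q_j\cdot\Theta_j),\qquad v^{j-1}=v^j-\xi_j.
\]
Put $\tilde v=v^J$, $\tilde u=e^{\tilde v}$ and
\[
  \E(t,u)=\int\tilde u-1.
\]
By \eqref{e:q} and \eqref{e:a1}, for every $u$,
\begin{equation}\label{e:xi}
  |\nabla^k\xi_j|\leq C_k\eps_j2^{kj}.
\end{equation}
For small $\delta$, the weights $u$, $u^j$, $\tilde u$ are therefore within a factor $2$ of one another, and we may use any of them in $\|\cdot\|_{p,u}$. The first three properties of $\E$ follow.

Now suppose that $v\in\Hz^2$, and write
\[
  D=\D(\tilde v),\qquad G=\|\nabla\tilde v\|_{2,u}.
\]
The function $\tilde v$ has zero mean, and $(e^{x/2}-1)^2\leq e^x-1-x$. Hence $\|\sqrt{\tilde u}-1\|_{L^2}^2\leq\E$. In particular $\E\geq0$, and an integration by parts gives
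\begin{equation}\label{e:G}
  G^2\leq C\|\nabla\sqrt{\tilde u}\|_{L^2}^2\leq C\E^{1/2}D^{1/2}.
\end{equation}
By \eqref{e:q} and \eqref{e:a1}, $\|\nabla^k\xi_j\|_{p,u}\leq C\eps_j2^{(k-1)j}\|\nabla v^j\|_{p,u}$. The case $k=1$ shows that the norms $\|\nabla v^j\|_{p,u}$, $J\leq j\leq L$, are uniformly comparable for $p=2,4$. Thus
\begin{equation}\label{e:xi2}
  \begin{gathered}
  \|\Theta_j\|_{2,u}\leq CG,\qquad\|\nabla\xi_j\|_{2,u}\leq C\eps_jG,\\
  \|\nabla\xi_j\|_{4,u}\leq C\eps_jD^{1/4},\qquad\|D^2\xi_j\|_{2,u}\leq C\eps_j2^jG.
  \end{gathered}
\end{equation}
With \eqref{e:sums} this gives $\D(v^j)^{1/2}\leq C(D^{1/2}+\eps_j2^jG)$. We apply \eqref{e:a2} to $v^j$ and use $v-v^j=\sum_{j<i\leq L}\xi_i$. For $1\leq k\leq4$ we obtain
\begin{equation}\label{e:Theta}
  \|\nabla v-\Theta_j\|_{2,u}+2^{-kj}\|\nabla^k\Theta_j\|_{2,u}\leq C\bigl(2^{-j}D^{1/2}+\eps_jG\bigr).
\end{equation}

\subsection{The derivative of the functional}

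A variation $f$ of $v^j$ changes $\log(\rho^j*u^j)$ by $\rho^j*(u^jf)/\rho^j*u^j$ to first order. Let $p_j$ be the derivative of $\E$ with respect to $v^j$, so that the corresponding variation of $\E$ is $\int p_jf$. Then $p_J=\tilde u$ and, by the chain rule,
\[
  p_j=p_{j-1}+\tilde u\chi_j,\qquad
  \chi_j=\exp\Bigl(\sum_{J<i\leq j}\xi_i\Bigr)\;\rho^j*\Bigl(\frac{\Div(q_j\Delta p_{j-1})}{\rho^j*u^j}\Bigr).
\]
By \eqref{e:xi}, the $k$-th derivatives of the exponential factor are $O(2^{kj})$. In the convolution we integrate by parts, either three times or once, onto $\rho^j$, $q_j$ and $1/\rho^j*u^j$. Each derivative of these factors costs $C2^j$. For $k\leq2$ this gives
\begin{equation}\label{e:chi}
  |\nabla^k\chi_j|\leq C\eps_j2^{kj}\min\Bigl\{\rho^j*\Bigl(\frac{|p_{j-1}|}{\rho^j*u^j}\Bigr),\ 2^{-2j}m_j\Bigr\},
  \qquad m_j=\rho^j*\Bigl(\frac{|\Delta p_{j-1}|}{\rho^j*u^j}\Bigr).
\end{equation}
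If $|p_{j-1}|\leq2\tilde u$, the first entry of the minimum is at most $C$ by \eqref{e:a0}. By induction, for small $\delta$,
\begin{equation}\label{e:positive}
  |\nabla^k\chi_j|\leq C\eps_j2^{kj},\qquad\tfrac12\tilde u\leq p_j\leq2\tilde u.
\end{equation}
So far only $0<u\in L^1$ has been used. Thus $\E$ is continuously differentiable in $(t,u)$, and its derivative in $u$ is the function
\[
  \phi_{t,u}=\frac{p_L}{u}=\exp\Bigl(-\sum\xi_j\Bigr)\Bigl(1+\sum\chi_j\Bigr).
\]
This function is positive. It is bounded in $C^2$ by a constant depending on $L$, and it depends continuously on $(t,u)$ in that norm.

Let again $v\in\Hz^2$, and set $Y_j=\|\Delta p_j/\tilde u\|_{2,u}$. Then $Y_J\leq CD^{1/2}$, and $\|m_j\|_{2,u}\leq CY_{j-1}$ by Lemma \ref{l:average}. From \eqref{e:chi} and \eqref{e:positive},
\[
  |\chi_j|\leq C\eps_j,\qquad|\nabla\chi_j|^2\leq C\eps_j^2m_j,\qquad|\Delta\chi_j|\leq C\eps_jm_j.
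\]
Since $\Delta(\tilde u\chi_j)/\tilde u=\chi_jw(\tilde v)+2\nabla\tilde v\cdot\nabla\chi_j+\Delta\chi_j$, the norm of this function is at most $C\eps_j(D^{1/2}+Y_{j-1})$. Iterating, we get $Y_j\leq CD^{1/2}$ for all $j$, and hence
\begin{equation}\label{e:dp}
  \|\Delta(p_j-p_{j-1})/\tilde u\|_{2,u}\leq C\eps_jD^{1/2}.
\end{equation}

\subsection{The dissipation}

We now estimate, for $v\in\Hz^2$, the formal time derivative of $\E$ along the equation,
\[
  \mathcal G=\partial_t\E-\int\mu\,\Delta p_L=-\sum\int\Delta p_{j-1}\,\partial_tq_j\cdot\Theta_j-\int\mu\,\Delta p_L.
\]
Set $R_j=\mu+\sum_{j<i\leq L}\partial_tq_i\cdot\Theta_i$. Summation by parts gives
\begin{equation}\label{e:abel}
  \mathcal G=-\int\tilde u\,w(\tilde v)R_J-\sum\int\Delta(p_j-p_{j-1})R_j.
\end{equation}
Let $a'=a+\sum_{j\leq J}P_jb+\sum_{j>L}P_jb$, so that $|a'|\leq|a|+C_K$. We insert $\Delta v=\Delta\tilde v+\sum\Delta^2(q_j\cdot\Theta_j)$ and the equation for $q_j$ into $R_J$:
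\begin{multline*}
  R_J-w(\tilde v)=\bigl(|\nabla v|^2-|\nabla\tilde v|^2\bigr)+2a'\cdot\nabla v+g\\
  +\sum\Bigl(\Delta^2(q_j\cdot\Theta_j)-\Delta^2q_j\cdot\Theta_j+2P_jb\cdot(\nabla v-\Theta_j)\Bigr).
\end{multline*}
By \eqref{e:xi2}, the first bracket has norm at most $C\delta D^{1/2}$ in $\|\cdot\|_{2,u}$. In each term of the commutator at least one derivative falls on $\Theta_j$. By \eqref{e:q} and \eqref{e:Theta}, the $j$-th summand therefore has norm at most $C(\eps_jD^{1/2}+\eps_j^22^jG)$. Put
\[
  F=(1+\|a\|_{L^\infty})G+\|g\|_{L^\infty}(1+\E)^{1/2}.
\]
Using \eqref{e:sums}, and then \eqref{e:q} and \eqref{e:xi2} for $R_j-R_J$, we find
\[
  \|R_J-w(\tilde v)\|_{2,u}\leq C\delta D^{1/2}+C_KF,\qquad
  \|R_j\|_{2,u}\leq CD^{1/2}+C_KF+C\eps_j2^jG.
\]
We substitute these bounds and \eqref{e:dp} into \eqref{e:abel}. Lemma \ref{l:coercive} and \eqref{e:sums} give
\[
  \mathcal G\leq-cD+C\delta D+C_KD^{1/2}F.
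\]
Now fix $\delta$ so small that $C\delta\leq c/2$. By \eqref{e:G} and Young's inequality,
\begin{equation}\label{e:generator}
  \mathcal G+\tfrac c4D\leq C_K\bigl(1+\|a\|_{L^\infty}^4\bigr)\E+C_K\|g\|_{L^\infty}^2(1+\E).
\end{equation}

\subsection{The chain rule}

Let $v$ be as in Proposition \ref{p:entropy}, and define $\langle\mathcal F(t),\phi\rangle=-\int\mu\,\Delta(u\phi)$. By \eqref{e:factor}, $\mathcal F\in L^1(s,T;(C^2)')$. Before time $s$, extend $u$ by $u(s)$ and $\mathcal F$ by $0$. Let $u_\kappa(t)$ and $\mathcal F_\kappa(t)$ be their averages over $[t-\kappa,t]$.

The path $u_\kappa$ is Lipschitz in $L^1$, and $u_\kappa(s)=u(s)$. By \eqref{e:E}, for almost every $t$, we have $\langle\partial_tu_\kappa,\phi\rangle\leq\langle\mathcal F_\kappa,\phi\rangle$ for all $0\leq\phi\in C^2$. Since $\phi_{t,u}>0$,
\[
  \frac{d}{dt}\E(t,u_\kappa)\leq(\partial_t\E)(t,u_\kappa)+\langle\mathcal F_\kappa,\phi_{t,u_\kappa}\rangle.
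\]
As $\kappa\to0$, $u_\kappa(t)\to u(t)$ in $L^1$ for almost every $t$, and $\mathcal F_\kappa\to\mathcal F$ in $L^1(s,T;(C^2)')$. The functions $\phi_{t,u_\kappa}$ converge boundedly in $C^2$. Hence $\E(t)\leq\E(s)+\int_s^t\mathcal G$ for almost every $t$. Finally, $\int e^v|\nabla v|^4\leq CD$, so \eqref{e:generator} and Gronwall's lemma give \eqref{e:gronwall}. \qed

\section{Proof of Theorem \ref{t:compact}}\label{s:compact}

Fix $T$. In the first three steps we drop the index $n$, and the constants do not depend on it.

\subsubsection*{Step 1: The entropy}

By Jensen's inequality, the heat flow does not increase $\int e^{v_0}$. Proposition \ref{p:entropy} with $a=0$ and $s=0$ gives
\begin{equation}\label{e:step1}
  \esssup_{t\leq T}\Bigl(\int e^v+\|v\|_{L^1}\Bigr)+\iint e^v|\nabla v|^4\leq C.
\end{equation}
Define the finite quantities
\[
  \mathcal M=1+\iint|\nabla v|^2,\qquad\mathcal N=1+\iint|v||\nabla v|^2.
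\]
Apply the embedding $W^{1,1}\subset L^2$ to $v^2$, and interpolate the lower order term between $L^1$ and $L^4$. This yields $\|v\|_{L^4}^4\leq C\|v\|_{L^1}\int|v||\nabla v|^2+C\|v\|_{L^1}^4$, so
\begin{equation}\label{e:L4}
  \|v\|_{L^4L^4}\leq C\mathcal N^{1/4}.
\end{equation}

\subsubsection*{Step 2: A gain of regularity}

We claim that
\begin{equation}\label{e:gain}
  X:=\sum_{j\geq0}2^{\sigma j}\|P_j\nabla v\|_{L^{4/3}L^{4/3}}\leq C\mathcal M^{3/4}.
\end{equation}
For $j\geq1$, Duhamel's formula gives $P_j\nabla v=f_j+\ell_j$, where
\[
  \ell_j(t)=-2\int_0^tS(t-s)P_j\nabla\Delta(b\cdot\nabla v)\,ds
\]
and $f_j$ collects the contributions of the initial condition and of $|\nabla v|^2+g$. Then $\|f_j\|_{L^1L^1}\leq C2^{-j}\mathcal M$.

If $|\ell_j|\geq|f_j|$, then $|P_j\nabla v|\leq2|\ell_j|$. Otherwise $|P_j\nabla v|\leq2|f_j|$. In both cases
\[
  |P_j\nabla v|\leq2|\ell_j|+\bigl(2|f_j|\,|P_j\nabla v|\bigr)^{1/2}.
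\]
Since $\|P_j\nabla v\|_{L^2L^2}\leq C\mathcal M^{1/2}$, H\"older's inequality gives
\[
  \|P_j\nabla v\|_{L^{4/3}L^{4/3}}\leq2\|\ell_j\|_{L^{4/3}L^{4/3}}+C2^{-j/2}\mathcal M^{3/4}.
\]
For each fixed $n$ the drift is bounded, so the norm of $\ell_j$ is $O(2^{-j})$. As $\sigma<\frac12$, this shows that $X$ is finite. By \eqref{e:prod} we also have, uniformly in $n$,
\[
  \|\ell_j\|_{L^{4/3}L^{4/3}}\leq C2^{-\alpha j}X.
\]
Choose $j_0$ such that $2C\sum_{j>j_0}2^{(\sigma-\alpha)j}\leq\frac12$, and bound the blocks with $j\leq j_0$ by $C\mathcal M^{1/2}$. Summation gives $X\leq\frac12X+C\mathcal M^{3/4}$, which is \eqref{e:gain}.

\subsubsection*{Step 3: The region where $v$ is very negative}

Since $1+\sigma>2-\alpha$, duality together with \eqref{e:square}, \eqref{e:L4} and \eqref{e:gain} yields
\[
  \int_0^T\Bigl|\int b\cdot\nabla(v^2)\Bigr|\,dt\leq C\int_0^T\|v^2\|_{B^{1+\sigma}_{1,1}}dt\leq C\|v\|_{L^4L^4}X\leq C\mathcal N^{1/4}\mathcal M^{3/4}.
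\]
The terms $\iint v_+|\nabla v|^2$ and $\iint|gv|$ are bounded, by \eqref{e:equi} and \eqref{e:step1}. So \eqref{e:H} gives
\[
  \esssup_{t\leq T}\|v\|_{-1}^2+\mathcal N\leq C\mathcal N^{1/4}\mathcal M^{3/4},
\]
whence $\mathcal N\leq C\mathcal M$. On the other hand, \eqref{e:equi} and \eqref{e:step1} give $\mathcal M\leq\mathcal N/\lambda+Ce^{\lambda/2}$ for every $\lambda\geq1$. Taking $\lambda$ large, we conclude that $\mathcal M$, $\mathcal N$, $X$ and $\esssup\|v\|_{-1}$ are bounded uniformly in $n$.

\subsubsection*{Step 4: Convergence}

The sequence $v_n$ is bounded in $L^{4/3}B^{1+\sigma}_{4/3,1}$. By the equation and \eqref{e:prod}, $\partial_tv_n$ is bounded in $L^1H^{-4}$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim}, a subsequence converges to some $v$ in $L^{4/3}B^{1+\sigma'}_{4/3,\infty}$, where $1-\alpha<\sigma'<\sigma$.

By \eqref{e:prod}, $b_n\cdot\nabla v_n\to b\cdot\nabla v$ in $L^{4/3}B^{\alpha-1}_{4/3,\infty}$. Moreover $\nabla v_n$ converges in measure, and $|\nabla v_n|^2$ is uniformly integrable by \eqref{e:equi}. Hence $v_n\to v$ in $L^2H^1$, and we can pass to the limit in the integrated form of \eqref{e:v}. This form also shows that $v\in C([0,T];H^{-4})$ with $v(0)=v_0$. The remaining bounds follow from Fatou's lemma, and a diagonal argument in $T$ completes the proof. \qed

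\section{Weak--strong uniqueness}

\subsection{Strong solutions}

\begin{lemma}\label{l:local}
Every $v_s\in\Hz^1$ is the value at time $s$ of a unique maximal strong solution $\bar v$ of \eqref{e:v}. Suppose that $\bar v$ exists on $I=[s,T]$.
\begin{enumerate}
\item If the data converge to $(v_s,b,g)$ in $\Hz^1\times C(I;\C^{\alpha-1}\times C^0)$, then the corresponding strong solutions eventually exist on $I$ and converge to $\bar v$ in $\X_I$.
\item If the data are smooth, then $\bar v\in C^1(I;C^\infty)$.
\item If $v_s\in\C^{1+\sigma}$, then $\bar v\in C((s,s');\C^{1+\sigma})$ for some $s'>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=4/(1+\sigma)\in(2,4)$. The semigroup maps $B^0_{\infty,r}$ into $L^r(I;B^{4/r}_{\infty,1})$ for $r=p,4$, and $H^1\subset B^0_{\infty,2}$. Hence $\|S(\cdot-s)v_s\|_{\X_I}\leq C\|v_s\|_{H^1}$, and this norm tends to $0$ with $|I|$.

The norms of $S(t)\Delta$ from $L^\infty$ to $W^{1,\infty}$ and to $\C^{1+\sigma}$ are $O(t^{-3/4})$ and $O(t^{-(3+\sigma)/4})$. By the Hardy--Littlewood--Sobolev inequality, the Duhamel term of $\Delta f$ maps $f\in L^2(I;L^\infty)$ boundedly into $\X_I$. This covers $|\nabla v|^2$ and $g$.

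From $\C^{\alpha-1}$, the corresponding norms are $O(t^{-1+\alpha/4})$ and $O(t^{-1+(\alpha-\sigma)/4})$. By \eqref{e:prod} and Young's inequality, the Duhamel term of $\Delta(b\cdot\nabla v)$ has norm at most $C|I|^{(\alpha-\sigma)/4}\|v\|_{\X_I}$. The mild formulation is therefore a contraction on a small ball of $\X_I$ when $I$ is short.

On a general interval, the linearization of the Duhamel map at an element of $\X_I$ is a Volterra operator with small norm on short subintervals. The identity minus this operator is thus invertible. This gives uniqueness and, by the implicit function theorem, (1). For smooth data, (2) follows from the usual energy estimates $\frac{d}{dt}\|\bar v\|_{H^k}^2\leq C(1+\|\nabla\bar v\|_{L^\infty}^4)(1+\|\bar v\|_{H^k}^2)$. For (3), all the kernels above are integrable, so the contraction also works in $L^\infty(I;\C^{1+\sigma})\cap C((s,s');\C^{1+\sigma})$ with $I=[s,s']$ short.
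\end{proof}

\begin{remark}\label{r:same}
The local solution of \cite{BR} is a fixed point of the same Duhamel map, up to a shift by $y$, in a time--weighted $H^{1+\eps}$ norm. On a short interval the Picard iterates converge both in that norm and in $\X_I$, so the two solutions agree there. The existence time in Lemma \ref{l:local} is uniform on bounded subsets of $H^{1+\eps}$. Restarting, we see that the solution of \cite{BR} is strong on every compact subinterval of its life--span.
\end{remark}

\subsection{Proof of Theorem \ref{t:ws}}

Let $v_n\to v$ be as in Theorem \ref{t:compact}. Along a subsequence, almost every $s$ belongs to the sets $\mathcal T$ of all the $v_n$ and satisfies $v_n(s)\to v(s)$ in $\Hz^1$. The same holds for $s=0$ if $v_0\in\Hz^1$. Fix such a time $s$, and a strong solution $\bar v$ on $[s,T]$ with $\bar v(s)=v(s)$.

Let $\E_n$ be the functional of Proposition \ref{p:entropy} for $b_n$, with $K$ independent of $n$. It is continuous and vanishes at $u=1$, and $v_n(s)\in H^2$. So we can choose $f_n\in\mathring C^\infty$ with
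\[
  \|f_n-v_n(s)\|_{H^2}\leq\tfrac1n,\qquad\E_n\bigl(s,e^{v_n(s)-f_n}\bigr)\leq\tfrac1n.
\]
Let $\bar v_n$ be the strong solution with coefficients $(b_n,g_n)$ and $\bar v_n(s)=f_n$. By Lemma \ref{l:local}, for large $n$ it is smooth on $[s,T]$, and $\bar v_n\to\bar v$ in $\X_{[s,T]}$.

Set $d_n=v_n-\bar v_n$. In \eqref{e:E} for $v_n$, use the test function $\phi e^{-\bar v_n}$ and the equation for $\bar v_n$. The result is \eqref{e:E} for $d_n$, with
\[
  \mu=w(d_n)+2(b_n+\nabla\bar v_n)\cdot\nabla d_n.
\]
We apply \eqref{e:gronwall} with $g=0$ and $a=\nabla\bar v_n$, which is bounded in $L^4L^\infty$ uniformly in $n$. This gives
\[
  \int_s^T\!\!\int e^{d_n}|\nabla d_n|^4\leq\frac Cn.
\]
Since $d_n\to v-\bar v$ in $L^2H^1$, Fatou's lemma shows that $\nabla(v-\bar v)=0$. Both functions have zero mean, so $v=\bar v$ on $[s,T]$.

It follows that almost every $s$ is the left endpoint of an open interval on which $v$ is a strong solution. The complement of the union of these intervals is closed, and almost all of its points are isolated from the right. A set has at most countably many such points, so this complement is null. In particular $v(s)\in\C^{1+\sigma}$ for almost every $s$. By Lemma \ref{l:local}(3), almost every $s$ is then the left endpoint of an open interval on which $v$ is continuous in $\C^{1+\sigma}$. The same argument shows that the complement of the union of these intervals is a closed null set. \qed

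\section{Proof of Theorem \ref{t:main}}

By Section \ref{s:stoch} and Theorems \ref{t:compact} and \ref{t:ws}, it is enough to find an adapted process $v$ that is almost surely admissible for the coefficients \eqref{e:coeff} and $v_0=h_0$. The process $h=z+\zeta+y+v$ then has all the required properties.

Let $d$ be a complete metric on the separable space $E=L^2_\loc([0,\infty);\Hz^1)$. Let $v^{N,m}$ be the function given by Proposition \ref{p:rothe} for the data $(b^N,g^N,e^{\Delta/N}h_0)$ and $\tau=1/m$. It is an adapted measurable function of $W$.

Almost surely, the distance from $v^{N,m}$ to the set of limit points of $(v^{N,m})_m$ tends to $0$ as $m\to\infty$, and these limit points are entropy solutions. Choose $m(N)$ so that this distance exceeds $2^{-N}$ with probability at most $2^{-N}$, and set $V^N=v^{N,m(N)}$. By the Borel--Cantelli lemma and Theorem \ref{t:compact}, almost surely $(V^N)$ is relatively compact in $E$ and all its limit points are admissible.

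The closure of $\{V^N\}$ is a random compact set. With probability arbitrarily close to one, it is therefore contained in a deterministic compact set. So the laws of $(W,V^N)$ have a weak limit point, which we realize as the law of a pair $(W,v)$.

The first marginal does not depend on $N$. By Lusin's theorem, the convergence then extends to bounded test functions that are measurable in $W$ and uniformly Lipschitz in $v$. The function $1\wedge\inf_{N\geq k}d(v,V^N(W))$ is of this type, and it vanishes at $(W,V^N)$ for $N\geq k$. Hence it vanishes almost surely at $(W,v)$, for every $k$. Thus $v$ is almost surely a limit point of $(V^N(W))$, and so it is admissible.

Finally, the increments of $W$ after time $t$ are independent of the restriction of $(W,V^N)$ to $[0,t]$. This property passes to the limit. So $W$ is a Wiener process for the filtration generated by $(W,v)$. \qed

\appendix
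\section{Weighted inequalities}

The first lemma is an instance of systematic integration by parts, as in \cite{JM}.

\begin{lemma}\label{l:coercive}
There is $c>0$ such that $\int e^vw(v)^2\geq c\,\D(v)$ for all $v\in H^2$.
\end{lemma}

\begin{proof}
By density we may assume that $v$ is smooth. Let $\theta=\nabla v$ and $w=w(v)$, and let $A$ be the trace--free part of $D^2u/u=D^2v+\theta\otimes\theta$. Set
\[
  X=\int u\,A(\theta,\theta),\qquad Y=\int uw|\theta|^2,\qquad Z=\int u|\theta|^4.
\]
Integrating the divergences of $|\nabla u|^2\nabla u/u^2$ and of $(D^2u-\Delta u\,I)\nabla u/u$ gives
\[
  X+Y=Z,\qquad\|A\|_{2,u}^2=\tfrac12\|w\|_{2,u}^2+X-\tfrac12Y.
\]
In two dimensions $|A(\theta,\theta)|\leq|A||\theta|^2/\sqrt2$, so $\|A\|_{2,u}^2\geq2X-\frac12Z$. Combining the three relations,
\[
  Z\leq\|w\|_{2,u}^2+Y\leq\|w\|_{2,u}^2+\|w\|_{2,u}Z^{1/2}.
\]
Thus $Z\leq3\|w\|_{2,u}^2$. The second identity now gives $\|A\|_{2,u}\leq C\|w\|_{2,u}$, and the lemma follows.
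\end{proof}

Let $\rho$ be the probability density on $\R^2$ proportional to $\exp(-\sqrt{1+|x|^2})$. For $0<r\leq1$ set $\rho_r=r^{-2}\rho(\cdot/r)$ and $\hat\rho_r(x)=(1+|x/r|^4)\rho_r(x)$. Convolutions are taken over $\R^2$, with functions on $\T$ extended periodically. For positive $u=e^v\in L^1$ define
\[
  u_r=\rho_r*u,\qquad A_rf=\frac{\rho_r*(uf)}{u_r},\qquad A_r^*f=\rho_r*\Bigl(\frac{uf}{u_r}\Bigr),\qquad\Theta_r=\nabla\log u_r.
\]
Bound \eqref{e:a0} below is a version of an observation of Karper, Mellet and Trivisa \cite{KMT}.

\begin{lemma}\label{l:average}
The following hold with constants independent of $u$ and $r$. First,
\begin{equation}\label{e:a0}
  \hat\rho_r*(u/u_r)\leq C,
\end{equation}
and $A_r$, $A_r^*$ are bounded for $\|\cdot\|_{p,u}$, $1\leq p\leq\infty$. Next, for $k\geq0$,
\begin{equation}\label{e:a1}
  |\nabla^k\Theta_r|\leq C_kr^{-k-1},\qquad\|\nabla^k\Theta_r\|_{p,u}\leq C_kr^{-k}\|\nabla v\|_{p,u},
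\end{equation}
the second bound for $v\in H^2$ and $p<\infty$. Finally, for $v\in H^2$ and $k\geq1$,
\begin{equation}\label{e:a2}
  \|\nabla v-\Theta_r\|_{2,u}+r^k\|\nabla^k\Theta_r\|_{2,u}\leq C_k\,r\,\D(v)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^2$ by squares $Q$ of side $r$. On $Q$ we have $u_r\geq cr^{-2}\int_Qu$, so $\int_Qu/u_r\leq Cr^2$. Since $\sum_Qr^2\sup_Q\hat\rho_r(x-\cdot)\leq C$, we get \eqref{e:a0}. The operators $A_r$ and $A_r^*$ are positive and adjoint to each other for the weight $u$, with $A_r1=1$ and $A_r^*1\leq C$. So both are bounded for $p=1,\infty$, and hence for all $p$.

From $|\nabla^k\rho_r|\leq C_kr^{-k}\rho_r$ we obtain $|\nabla^ku_r|\leq C_kr^{-k}u_r$ and $|\nabla^kA_rf|\leq C_kr^{-k}A_r|f|$. Since $\Theta_r=\nabla u_r/u_r=A_r\nabla v$, this proves \eqref{e:a1}.

Let $\Gamma=|D^2v|+|\nabla v|^2$. The identity $\nabla\Theta_r=A_r(D^2u/u)-A_r\nabla v\otimes A_r\nabla v$ and Jensen's inequality give $|\nabla^k\Theta_r|\leq C_kr^{1-k}A_r\Gamma$. This bounds the second term in \eqref{e:a2}.

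For the first term, note that $\partial_r\rho_r=-\Div\kappa_r$ with $\kappa_r(x)=\frac xr\rho_r(x)$. Hence
\[
  \partial_r\Theta_r=-\frac1{u_r}\sum_{i=1}^2\kappa_r^i*\partial_i\nabla u+\frac{\Theta_r}{u_r}\sum_{i=1}^2\kappa_r^i*\partial_iu.
\]
Apply Jensen's inequality for the probability measure $\rho_r(x-x')u(x')\,dx'/u_r(x)$ to get
\[
  |\partial_r\Theta_r|^2\leq C\,\frac{\hat\rho_r*(u\Gamma^2)}{u_r}.
\]
Multiplying by $u$, integrating and using \eqref{e:a0}, we find $\|\partial_r\Theta_r\|_{2,u}^2\leq C\D(v)$. Since $\Theta_r\to\nabla v$ in $L^2$ as $r\to0$, integration in $r$ completes the proof.
\end{proof}

\end{document}
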